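\documentclass[prd,aps,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{About flavor, color and dimension: an exact critical number of flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $SU(N)$ lattice gauge theory at infinite coupling has a chiral transition driven by the number $N_f$ of staggered flavors when the dimension $d$ is large. For every $N\ge2$ we derive the exact Landau potential as $d\to\infty$. In this limit the condensate keeps its full value up to $N_f=r_cNd$ and then drops to zero. The constant $r_c$ is explicit: it is about $1.62$ for two colors and $2.52$ for many. For large finite $d$ we prove that the condensate jumps at a critical quark mass.
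\end{abstract}
\maketitle

\section{Introduction}

Sufficiently many light flavors are expected to restore the chiral symmetry of an $SU(N)$ gauge theory. Jora \cite{Jora} proposed to locate this transition with a Landau potential, and read off $N_f=4N$ from the sign of a one loop coefficient. The gap equation gives nearly the same value \cite{ATW}. These estimates, like the most recent ones \cite{recent}, depend on truncations or extrapolations with no error bound.

Even for the lattice theory at infinite coupling the analytic results disagree. The $1/d$ expansion \cite{KMP} finds a condensate for all $N_f$. A resummed hopping expansion finds a transition \cite{Tomboulis}, while a resummation with more diagrams shows none \cite{CMPR}. Simulations by de Forcrand, Kim and Unger \cite{FKU} show a strong first order transition. The rigorous work of Salmhofer and Seiler \cite{SS} concerns the broken phase with one flavor. We know of no earlier proof that the transition exists.

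Here we solve this lattice problem in large dimension, with the full fermion determinant. We derive the Landau potential from the path integral, find the critical number of flavors, and compute the condensate on both sides. The condensate shows that the transition is the chiral one, an identification that was made in \cite{Jora} by comparing critical values. Our results do not determine the critical number of the four dimensional continuum theory.

Section II defines the model and reviews earlier predictions. Section III introduces the two functions that make up the potential. Section IV treats the limit $d\to\infty$, Section V treats finite $d$, and Section VI discusses the outcome. Two technical proofs are in the appendices.

\section{Chiral phase transition: review of the strong coupling approach}

Take the torus $(\mathbb Z/L)^d$ with $L$ even and $V=L^d$. Each link carries a matrix $U_{xy}=U_{yx}^\dagger\in SU(N)$. The staggered operator is
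\begin{equation}
D_{xy}=\tau\eta_{xy}U_{xy},\qquad \tau=(2d)^{-1/2},\qquad
\eta_{x,x+\hat\mu}=-\eta_{x+\hat\mu,x}=(-1)^{x_1+\dots+x_{\mu-1}},
\end{equation}
with antiperiodic boundary conditions. With $dU$ the Haar measure, we define
\begin{equation}
Z(m)=\int dU\,\det(m+D)^{N_f},\qquad
p_d(m)=\lim_{L\to\infty}\frac{\log Z(m)}{NN_fV},\qquad \Sigma_d(m)=p_d'(m).
\end{equation}
The integer $N_f$ counts staggered fields. In the usual lattice units the quark mass is $m\sqrt{d/2}$ and the condensate per color and flavor is $\Sigma_d\sqrt{2/d}$. We write $\tr$ for the color trace and $\Tr$ for the full trace.

Let $m>0$. Since $D$ is antihermitian and connects even to odd sites, the determinant is positive. Also $G=(m+D)^{-1}$ has norm at most $1/m$, and its blocks $G_{xx}$ are positive matrices. The limit $p_d$ exists by the usual argument, because removing a link changes $\log\det$ by a bounded amount. From $|\Tr G^2|\le NV/m^2$ we see that
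\begin{equation}
\log\det(m+D)-NV\log m\quad\hbox{and}\quad p_d(m)-\log m\quad\hbox{are convex in }m.
\label{convex}
\end{equation}
Thus the one sided derivatives $\Sigma_d^-\le\Sigma_d^+$ exist. Statements about $\Sigma_d$ apply to both.

At fixed $N_f$ the $1/d$ expansion gives $\Sigma=1$ in the chiral limit \cite{KMP}. Tomboulis \cite{Tomboulis} estimated that this solution disappears at
\begin{equation}
\frac{N_f}{N}=\Big(\frac45\Big)^4\frac{(2d-1)^5}{40d^2(d-1)}\sim0.33\,d^2 .
\label{tomb}
\end{equation}
We will find that the transition comes much earlier, at $N_f$ of order $d$. From now on $N$ is fixed and
\begin{equation}
d\to\infty,\qquad \frac{N_f}{Nd}\to r\in(0,\infty).
\end{equation}
The symbols $o(\cdot)$ and $O(\cdot)$ refer to this limit. They are uniform in large $L$ and in masses taken from a compact subset of $(0,\infty)$.

\section{One link and random matrix calculations}

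The first ingredient is the entropy lost when a link is ordered, familiar from mean field gauge theory \cite{DZ}. Put
\begin{equation}
z(h)=\int_{SU(N)}dU\,e^{h\Rea\tr U},\qquad w(j)=\frac{\log z(Nj)}{N^2},\qquad
\Gamma(s)=\sup_{j\ge0}\big[j\sqrt s-w(j)\big].
\end{equation}
For $0\le s<1$ the supremum is attained where the mean link $v=w'(j)$ equals $\sqrt s$. Let $\hat\Gamma$ be the convex envelope of $\Gamma$ as a function of $s$, and let $\mathcal H$ denote relative entropy with respect to Haar measure. Appendix A proves the following.

\begin{lemma}
(a) A law $\pi$ on $SU(N)$ with mean $M$ has $\mathcal H(\pi)\ge N\tr\Gamma(MM^\dagger)$. Equality holds for $d\pi\propto e^{Nj\Rea\tr U}dU$ with $j\ge0$.

(b) Let $\kappa=1-N^{-2}$, $q=j(1-v^2)/v$ and $\gamma=d\log j/d\log v$. For $j>0$,
\begin{equation}
\kappa\le q\le2,\qquad \gamma\le1+\frac{2j}{\kappa},\qquad q\le2-\frac{1-1/\gamma}{N^2}.
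\label{onelink}
\end{equation}
For $N=2$ one has $q=3/4+1/(4\gamma)$.
\end{lemma}

Since $\Gamma'(s)=j/(2v)=q/(2-2s)$, it follows that
\begin{equation}
-\tfrac\kappa2\log(1-s)\le\hat\Gamma(s)\le\Gamma(s)\le-\log(1-s).
\label{Gbounds}
\end{equation}

The second ingredient has the form of the random matrix potential of Jackson and Verbaarschot \cite{JV}, with $\sqrt s$ in the place of their temperature:
\begin{equation}
\phi_m(s)=\max_{g\ge0}\Big[\tfrac12\log\big((m+tg)^2+s\big)-\tfrac12tg^2\Big],\qquad t=1-s .
\label{phi}
\end{equation}
With $\mu=m+tg$, the maximum is attained at
\begin{equation}
g=\frac{\mu}{\mu^2+s},\qquad\hbox{so that}\qquad \frac m\mu+\frac t{\mu^2+s}=1 .
\label{gap}
\end{equation}
For $m>0$ the last equation has a unique positive root $\mu$, which is smooth in $(m,s)$ and increases with $m$. Call the corresponding solution $g_m(s)$. Then
\begin{equation}
\partial_m\phi_m=g_m(s),\qquad \partial_s\phi_m=\frac{s}{2(\mu^2+s)^2},\qquad
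g_m(0)=\frac{\sqrt{m^2+4}-m}2 .
\label{derivs}
\end{equation}
The mixed derivative is negative for $s>0$. Hence $g_m(s)$ strictly decreases in $s$, and the gain $\psi_m(s)=\phi_m(s)-\phi_m(0)$ strictly decreases in $m$. As $m\to0$ the gain converges uniformly to the $C^1$ function
\begin{equation}
\psi_0(s)=\begin{cases}\frac12\big[\frac s{1-s}+\log(1-s)\big],&s\le\frac12,\\[2pt]
\frac12(1+\log s),&s\ge\frac12.\end{cases}
\label{psi0}
\end{equation}
Eq.~(\ref{gap}) also gives $sg\le m+tg$, so
\begin{equation}
g_m(s)\le\frac m{2s-1}\qquad(s>\tfrac12).
\label{linear}
\end{equation}

Finally we will need
\begin{equation}
\psi_m(s)<s\,\psi_m'(s)\qquad(m>0,\ 0<s<1).
\label{star}
\end{equation}
To prove it, put $R^2=\mu^2+s$ and $Q=s/R^2$, so that $2s\psi_m'=Q^2$. In $\phi_m(0)$ use the trial value $g'=(tg^2+Q)^{1/2}$. The Schwarz inequality gives $g'\ge tg+\sqrt{sQ}$, that is $m+g'\ge R(\sqrt{1-Q}+Q)$. By concavity of the logarithm,
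\[
2\psi_m(s)\le Q-2\log(\sqrt{1-Q}+Q)\le Q+(1-Q)\log(1-Q)<Q^2 .
\]

\section{Chiral phase transition: the exact potential}

We state the outcome first.

\begin{theorem}
For every $N\ge2$, $r>0$ and $m>0$,
\begin{equation}
\lim_{d\to\infty}p_d(m)=p(m)\equiv\max_{0\le s<1}\Big[\phi_m(s)-\frac{\hat\Gamma(s)}r\Big].
\label{main}
\end{equation}
\end{theorem}

The Landau potential is therefore $\hat\Gamma(s)-r\psi_m(s)$. Its minimum leaves $s=0$ at
\begin{equation}
r_c(m)=\min_{0<s<1}\frac{\hat\Gamma(s)}{\psi_m(s)},\qquad r_c\equiv r_c(0).
\label{rc}
\end{equation}
By (\ref{Gbounds}) and $\psi_m\le\psi_0=O(s^2)$, the ratio diverges at both ends of the interval, uniformly in $m$. So the minimum is attained, $r_c(m)$ is continuous and strictly increasing, and $s$ jumps at the transition. Eq.~(\ref{derivs}) shows that $r_c(m)$ grows like $m^4$.

\begin{theorem}
If $r<r_c(m)$, then $\Sigma_d(m)\to g_m(0)$. If $r>r_c$, there is a constant $C$ such that $\limsup_d\Sigma_d(m)\le Cm$ for small $m$. In particular
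\begin{equation}
\lim_{m\to0}\ \limsup_{d\to\infty}\Sigma_d(m)=\begin{cases}1,&r<r_c,\\0,&r>r_c.\end{cases}
\end{equation}
For all $N\ge2$ one has $1.8\,\kappa\le r_c\le3.7$.
\end{theorem}

We bound $\log Z$ from both sides using the Gibbs principle
\begin{equation}
\log Z=\max_\nu\big[N_f\,\E_\nu\log\det(m+D)-\mathcal H(\nu)\big],
\label{gibbs}
\end{equation}
where $\nu$ runs over probability measures on gauge fields.

Both bounds use a Lindeberg type replacement. Suppose that the links are independent, and write $D=\bar D+W$ with $\bar D=\E D$. Let $W'$ be antihermitian with independent circular complex Gaussian link blocks, chosen so that $\E\,W'_{xy}\otimes\overline{W'_{xy}}=\E\,W_{xy}\otimes\overline{W_{xy}}$. Then, also for site dependent masses,
\begin{equation}
\E\log\det(m+\bar D+W)=\E\log\det(m+\bar D+W')+O(Vd^{-1/2}).
\label{replace}
\end{equation}
To see this, interpolate with $\sqrt\lambda\,W+\sqrt{1-\lambda}\,W'$. The derivative in $\lambda$ is $\frac12\E\Tr G\big(W/\sqrt\lambda-W'/\sqrt{1-\lambda}\big)$. The part $W_\ell$ belonging to one link has rank at most $2N$ and norm $O(\tau)$. Expanding $G$ in it gives
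\[
\lambda^{-1/2}\,\E\Tr GW_\ell=-\E\Tr G\tilde W_\ell G\tilde W_\ell+O(\tau^3),
\]
where $\tilde W$ is an independent copy. The same holds for $W'$. The terms containing $G_{xx}$ and $G_{yy}$ cancel between the two. The remaining terms $\tr G_{yx}\tilde W_{xy}G_{yx}\tilde W_{xy}$ add up to $O(\tau^2\Tr GG^\dagger)=O(V/d)$. The errors add up to $O(dV\tau^3)$, which proves (\ref{replace}).

\subsection{First bound}

Fix $s<1$, and write $s=\theta s_1+(1-\theta)s_2$ with $\hat\Gamma(s)=\theta\Gamma(s_1)+(1-\theta)\Gamma(s_2)$. Take independent links with the extremal laws of Lemma 1(a). Give them mean $v_a=\sqrt{s_1}$ in $\lfloor\theta d\rfloor$ directions $a$, and mean $v_a=\sqrt{s_2}$ in the others. The relative entropy is $dVN^2(\hat\Gamma(s)+o(1))$.

Now pass to the Gaussian model. Translations and global color rotations give $\E G_{xx}=g\mathbf 1$ with $0<g\le1/m$. Integration by parts in $(m+\bar D+W')G=1$ gives
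\[
\E\,(m+\bar D+\Xi)G=1,\qquad \Xi_x=\sum_y\E_{\tilde W'}\,\tilde W'_{xy}G_{yy}\tilde W'^\dagger_{xy},
\]
where $\Xi$ is block diagonal and $\E\,\Xi_x=tg+o(1)$. By the Gaussian Poincar\'e inequality each entry of $G$, and hence of $\Xi_x$, has variance $O(1/d)$. Thus, as in Pastur's equation \cite{Pastur},
\[
g=\frac1{NV}\Tr(m+tg+\bar D)^{-1}+o(1).
\]

The staggered hopping terms in different directions anticommute. So $-\bar D^2$ has eigenvalues $\frac2d\sum_av_a^2\sin^2k_a$, and their distribution concentrates at $s$. Every limit point of $g$ therefore solves (\ref{gap}), and $g\to g_m(s)$.

At large $m$ both $\phi_m(s)$ and $(NV)^{-1}\E\log\det$ equal $\log m+O(m^{-2})$, uniformly in $d$. Integrating in $m$ gives $\E\log\det=NV(\phi_m(s)+o(1))$. Then (\ref{gibbs}) yields $\liminf p_d(m)\ge p(m)$.

\subsection{Second bound}

We must show that no other measure does better, however inhomogeneous or correlated. We begin with independent links.

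\begin{lemma}
Let the links be independent, with arbitrary laws and means $M_{xy}$. Put $S_x=\frac1{2d}\sum_{y\sim x}M_{xy}M_{xy}^\dagger$. For site dependent masses $m_x$, and uniformly in the laws,
\begin{equation}
\E\log\det(m+D)\le\sum_x\tr\phi_{m_x}(S_x)+o(V).
\label{hadamard}
\end{equation}
\end{lemma}

\emph{Proof.} By (\ref{replace}) and Jensen's inequality it suffices to bound $\log\E\det(m+\bar D+W')$. Write the determinant as a Grassmann integral over $\chi,\bar\chi$. The average over $W'$ produces the factor $e^{\mathcal Q(K)/2}$, where $K$ is block diagonal with $K_x=\chi_x\bar\chi_x$ and
\[
\mathcal Q(K)=-\E\Tr W'KW'K .
\]
Unitarity of the links gives $\E W'W'^\dagger=1-S$. For any complex block diagonal $K$ the Schwarz inequality then gives $|\mathcal Q(K)|\le\Tr K(1-S)K^\dagger$.

Let $T=1-S+\epsilon$, so that $T\ge(1+\epsilon)(1-S)$. Apply Takagi's factorization to the complex quadratic form $Y\mapsto\mathcal Q(YT^{-1/2})$. It yields an orthonormal basis $E_a$ of the $N^2V$ dimensional space of block diagonal matrices such that
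\[
\mathcal Q(K)=\sum_a\lambda_a\big(\Tr T^{1/2}E_aK\big)^2,\qquad 0\le\lambda_a\le\frac1{1+\epsilon}.
\]
In the site basis that form has $O(dV)$ nonzero entries, each of size $O(1/\epsilon d)$. Hence $\sum\lambda_a^2=O(V/\epsilon^2d)$, and so $\sum\lambda_a=O(V/\epsilon\sqrt d)$.

Take independent real standard Gaussians $\xi_a$ and set $\sigma=T^{1/2}\sum_a\sqrt{\lambda_a}\,\xi_aE_a$. Averaging $e^{\bar\chi\sigma\chi}$ produces the same factor $e^{\mathcal Q/2}$. We obtain the Hubbard--Stratonovich identity
\[
\E\det(m+\bar D+W')=\E\det(m+\bar D+\sigma),\qquad \Tr\sigma^\dagger T^{-1}\sigma=\sum_a\lambda_a\xi_a^2 .
\]

Use an eigenbasis of $S_x$ at each site. Consider a row with eigenvalue $s$, and let $b$ be the length of that row of $\sigma$. The logarithm of the length of the same row of $m+\bar D+\sigma$ is at most
\[
\tfrac12\log\big((m_x+b)^2+s\big)\le\phi_{m_x}(s)+\frac{\epsilon}{2m_x^2}+\frac{b^2}{2(1-s+\epsilon)} .
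\]
This is (\ref{phi}) with $t$ increased by $\epsilon$. We used that the $t$ derivative of the maximum is $g^2/2\le1/(2m_x^2)$.

Hadamard's inequality bounds the determinant by the product of the row lengths. The Gaussian integral then gives
\[
\log\E|\det(m+\bar D+\sigma)|\le\sum_x\tr\phi_{m_x}(S_x)+O(\epsilon V)-\tfrac12\sum_a\log(1-\lambda_a).
\]
The last term is $O(V/\epsilon^2\sqrt d)$. The choice $\epsilon=d^{-1/6}$ proves the lemma. $\square$

Next we remove correlations by conditioning on a few links. This is the pinning method of \cite{pinning}, adapted here to closed walks. Given a measure $\nu$ and a set $P$ of links, let $\pi_\ell$ be the conditional law of $U_\ell$ given $U_P$ if $\ell\notin P$, and Haar measure if $\ell\in P$. The product $\pi=\prod_\ell\pi_\ell$ depends on $U_P$.

\begin{lemma}
For every $\nu$ there is a set $P$ such that, uniformly in $\nu$,
\begin{equation}
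\sum_x\E_\nu\big|\E_\nu[O_x|U_P]-\E_\pi O_x\big|=o(V)
\end{equation}
both for $O_x=\tr[\log(m^2-D^2)]_{xx}$ and for $O_x=\tr G_{xx}$.
\end{lemma}

\emph{Proof.} A closed walk uses each direction an even number of times. So $\|(D^{2k})_{xx}\|\le2^k(2k-1)!!$ for every gauge field, and the local spectral measures of $iD$ integrate $e^{\lambda^2/8}$ to at most $\sqrt2$. By Bernstein's weighted approximation theorem, a continuous function of polynomial growth can be approximated by a polynomial to within $\epsilon e^{\lambda^2/8}$ on the whole line. It therefore suffices to treat $O_x=\tr(D^{2k})_{xx}$ for finitely many $k$.

Expand $O_x$ in closed walks, each of weight $(2d)^{-k}$. Up to $O(1/d)$ we may keep only walks that use $k$ distinct directions, each once forward and once backward. Such a walk contributes a bounded number of products $\pm\prod_\ell f_\ell(U_\ell)$ over its distinct links. Each $f_\ell$ is a monomial of degree at most two in the entries of $U_\ell$ and $\bar U_\ell$.

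For a set $B$ of links define
\[
a_\ell(B)=\sum_f\E_\nu\big|\E_\nu[f(U_\ell)|U_B]\big|^2,
\]
where the sum is over these monomials. This quantity is bounded and increases with $B$. Its increments are the squared $L^2$ distances between the conditional expectations.

Let $B_\ell$ be the set of links of the walk other than $\ell$. We factorize the conditional expectation of the product one link at a time. For a walk that avoids $P$, the mean error is at most a constant times
\begin{equation}
\sum_{\ell\in\rm walk}\big[a_\ell(P\cup B_\ell)-a_\ell(P)\big]^{1/2}.
\label{peel}
\end{equation}
This vanishes for $k=1$, so let $k\ge2$.

Let $P_u$ contain each link independently with probability $u$. A walk through $\ell$ lies in a $k$-cube. By permuting the directions transverse to $\ell$ we get $n=\lfloor(d-1)/(k-1)\rfloor$ walks whose cubes share only the link $\ell$. Their sets $B^1,\dots,B^n$ are disjoint and of equal size. An independent sample of density $\delta$ contains one of them with probability at least $1-(1-\delta^{2k})^n$. If we pick at random one of those it contains, its index is uniform. Monotonicity gives, at fixed $\delta$,
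\[
\frac1n\sum_i\E\,a_\ell(P_u\cup B^i)\le\E\,a_\ell(P_{u+\delta})+o(1).
\]
Averaging over permutations of the directions gives the same bound for the average over all walks through $\ell$.

Since $a_\ell$ is bounded and increasing, there is a $u\le\sqrt\delta$ for which the link average of $\E a_\ell(P_{u+\delta})-\E a_\ell(P_u)$ is $O(\sqrt\delta)$. The errors (\ref{peel}) then have total weight $O(\delta^{1/4}V)+o(V)$. The walks that meet $P_u$ have expected weight $O(\sqrt\delta\,V)$. Choose a realization of $P_u$ that is no worse than average, and let $\delta\to0$ slowly. $\square$

Now let $\nu$ be the Gibbs measure, which attains (\ref{gibbs}). Define $M_{xy}$ and $S_x$ from $\pi$. Lemmas 3 and 2 give
\begin{equation}
\E_\nu\log\det(m+D)=\E_\nu\E_\pi\log\det(m+D)+o(V)\le\E_\nu\sum_x\tr\phi_m(S_x)+o(V).
\label{energy}
\end{equation}
The chain rule for relative entropy, Lemma 1(a) and the convexity of $S\mapsto\tr\hat\Gamma(S)$ give
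\begin{equation}
\mathcal H(\nu)\ge\E_\nu\sum_\ell\mathcal H(\pi_\ell)
\ge\frac N2\,\E_\nu\sum_x\sum_{y\sim x}\tr\hat\Gamma(M_{xy}M_{xy}^\dagger)
\ge Nd\,\E_\nu\sum_x\tr\hat\Gamma(S_x).
\label{entropy}
\end{equation}
Insert both in (\ref{gibbs}) and maximize over each eigenvalue of each $S_x$. This gives $\limsup p_d(m)\le p(m)$ and proves Theorem 1.

\subsection{The critical number of flavors}

Ordering of the links does not by itself restore chiral symmetry, because $g_m(s)$ has a positive limit as $m\to0$ when $s<1/2$. We now show that for any $r$, no maximizer of $r\psi_0-\hat\Gamma$ lies in $(0,\frac12]$.

Suppose that $s$ is such a maximizer. Since $\psi_0$ is strictly convex to the left of $s$, the function $\hat\Gamma$ cannot be affine near $s$. So $\hat\Gamma(s)=\Gamma(s)$, and $s$ also maximizes $r\psi_0-\Gamma$. With derivatives taken from the left,
\[
r\psi_0\ge\Gamma,\qquad r\psi_0'=\Gamma',\qquad r\psi_0''\le\Gamma''.
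\]
Since $\Gamma'=j/(2v)$ and $\psi_0'=s/(2(1-s)^2)$, the last two relations give $\gamma\ge3+4s/(1-s)$. The middle bound in (\ref{onelink}) then gives $j\ge\kappa(1+s)/(1-s)$, that is
\begin{equation}
q\ge\kappa\,(v+1/v).
\label{qlow}
\end{equation}

For $N=2$ this contradicts $q=3/4+1/(4\gamma)\le5/6$.

For $N\ge3$, the last bound in (\ref{onelink}) gives $q\le2-2/(3N^2)\le13\kappa/6$. With (\ref{qlow}) this forces $v\ge2/3$, so $u=s/(1-s)\ge4/5$. On the other hand $\Gamma'\ge\Gamma\psi_0'/\psi_0$, and (\ref{Gbounds}) turns this into
\[
\frac q\kappa\ge\Big[\frac1{\log(1+u)}-\frac1u\Big]^{-1}.
\]
The right side increases with $u$, because $\log(1+u)<u/\sqrt{1+u}$. At $u=4/5$ it exceeds $2.2$, which is larger than $13/6$. This is again a contradiction.

We can now prove Theorem 2. By (\ref{convex}) and Theorem 1, the limit points of $\Sigma_d(m)$ lie between the smallest and largest values of $g_m(s)$ over the maximizers in (\ref{main}). For $r<r_c(m)$ the only maximizer is $s=0$. For $r>r_c$ and $m=0$, the maximizers form a compact subset of $(\frac12,1)$. For small $m$ they stay close to this set, and (\ref{linear}) gives the bound $Cm$.

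The bounds on $r_c$ follow from (\ref{Gbounds}), since $-\log(1-s)/\psi_0(s)$ has the minimum $3.69$, near $s=0.65$. This proves Theorem 2.

In two cases $\Gamma$ is convex and explicit. For $N=2$ one has $z(h)=I_1(2h)/h$. For $N\to\infty$ the Gross--Witten solution \cite{GW} gives $\Gamma=s$ for $s\le\frac14$ and $\Gamma=\frac14-\frac12\log(2-2\sqrt s)$ for $s\ge\frac14$. Then (\ref{rc}) becomes
\begin{equation}
r_c\big|_{N=2}\simeq1.62,\qquad
r_c\big|_{N\to\infty}=\min_{1/\sqrt2<v<1}\frac{\frac12-\log(2-2v)}{1+2\log v}\simeq2.52 .
\end{equation}
At the transition the mean link jumps from $0$ to about $0.82$ and $0.83$ respectively.

\section{Finite dimension}

A singularity of $\lim_dp_d$ could be the limit of smooth crossovers. One may also ask what happens if the chiral limit is taken first. The next result addresses both points.

\begin{theorem}
(a) For every $r$, $\lim_d\lim_{m\to0}p_d(m)=p(0)$. If $r>r_c$, then $\lim_d\limsup_{m\to0}\Sigma_d(m)=0$.

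(b) Let $r>r_c$, and define $m_c$ by $r_c(m_c)=r$. There are $\Delta>0$ and masses $m_d\to m_c$ such that
\[
\Sigma_d^+(m_d)-\Sigma_d^-(m_d)\ge\Delta\qquad\hbox{for all sufficiently large }d.
\]
\end{theorem}

Let $c_x=\tr G_{xx}/N$, let $\bar c$ be its volume average, and let $A$ be the operator that averages over nearest neighbors. Appendix B derives two estimates from reflection positivity:
\begin{eqnarray}
&&1+\epsilon N\,\Sigma_d(m)\le\exp\big(N[p_d(m+\epsilon)-p_d(m)]\big)\qquad(\epsilon>0),\label{chess}\\
&&\limsup_{L\to\infty}\E_\nu\big((Ac)_x-\bar c\big)^2=O(1/d).\label{IR}
\end{eqnarray}

\subsection{The chiral limit}

Hadamard's inequality gives $p_d(m)\le\frac12\log(1+m^2)$. For a lower bound we use $Z(m)^{1/N_f}\ge\int dU|\det Y|^2$, where $Y$ is the even--odd block of $D$.

Split $\det Y$ according to its degree $k_\ell$ in each link. These degrees add up to $N$ at every site. Center transformations of single links show that a term with all $k_\ell\le1$ is orthogonal to all the other terms. Such a term consists of $(N!)^V$ orthogonal monomials, each of squared norm $(2dN)^{-NV/2}$.

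A $k$-regular bipartite graph on $V$ vertices has at least $(k/e)^{V/2}$ perfect matchings \cite{vdW}. Choosing $N$ disjoint matchings in turn produces at least $((2d-N)/e)^{NV/2}(N!)^{-V/2}$ distinct terms of this kind. Therefore
\[
p_d(m)\ge\tfrac12\log\frac{2d-N}{2deN}.
\]

With $\epsilon=1$, Eq.~(\ref{chess}) now bounds $\Sigma_d$ on $(0,1]$ uniformly in large $d$. So the $p_d$ are uniformly Lipschitz down to $m=0$, and $p_d(0^+)\to p(0)$.

For $r>r_c$, Section IV C gives $p(\epsilon)-p(0)\le C\epsilon^2$. In (\ref{chess}) let $m\to0$, then $d\to\infty$, then $\epsilon\to0$. This proves (a).

\subsection{The jump}

We follow the strategy of Biskup and Chayes \cite{BC}, in which an infrared bound excludes intermediate values of the order parameter. Write $g=g_{m_c}$ and $\psi=\psi_{m_c}$. The function $\hat\Gamma-r\psi$ is nonnegative. Its zeros are $0$ and a nonempty compact set $\mathcal M\subset(0,1)$. Put
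\[
4\Delta=\frac{g(0)-g(\min\mathcal M)}N,\qquad \mathcal I=[g(0)-3\Delta,\ g(0)-\Delta].
\]
The right derivative of $p$ at $m_c$ is $g(0)$, and the left derivative is at most $g(0)-4\Delta$. So $p_d(m)-(g(0)-2\Delta)m$ has a local minimum at some $m_d\to m_c$. There $\Sigma_d^-\le g(0)-2\Delta\le\Sigma_d^+$. Assume that the jump at $m_d$ is smaller than $\Delta$ along a subsequence. We work at $m=m_d$ and derive a contradiction in three steps.

\emph{The local condensate lies near $\mathcal I$.} For small $\epsilon$ of either sign, (\ref{convex}) gives
\[
\E_\nu\,e^{\epsilon NN_fV(\bar c-1/m)}\le\frac{Z(m+\epsilon)}{Z(m)}\,(1+\epsilon/m)^{-NN_fV}.
\]
By Markov's inequality $\bar c$ concentrates on $[\Sigma_d^-,\Sigma_d^+]\subset\mathcal I$ as $L\to\infty$. By (\ref{IR}) the distance from $(Ac)_x$ to $\mathcal I$ has mean $o(1)$. Jensen's inequality and Lemma 3 give the same for $\E_\pi(Ac)_x$.

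\emph{It is determined by the $S_x$.} Since $p_d(m_d)\to p(m_c)$, the inequality (\ref{energy}) is tight up to $o(V)$, and those in (\ref{entropy}) are tight up to $o(dV)$. In addition
\begin{equation}
\E_\nu\sum_x\tr(\hat\Gamma-r\psi)(S_x)=o(V).
\label{tight}
\end{equation}
Apply Lemma 2 with masses $m\pm\epsilon$, where the sign at $x$ is that of $\E_\pi c_x-\tr g(S_x)/N$. Both sides of (\ref{hadamard}) have second $\epsilon$ derivatives of size $O(V)$. Subtracting the tight inequality at $\epsilon=0$ gives
\[
\epsilon\,\E_\nu\sum_x\big|\E_\pi c_x-\tr g(S_x)/N\big|\le o(V)+O(\epsilon^2V).
\]
Let $\epsilon\to0$ slowly. We conclude that the average of $\tr g(S_y)/N$ over the neighbors $y$ of $x$ is within $o(1)$ of $\mathcal I$ for all but $o(V)$ sites $x$. Here and below, counts are expected values.

\emph{Neighbors are in the same phase.} Let $\delta\to0$ slowly. Call $x$ disordered if $\|S_x\|<\delta$. Call it ordered if $S_x$ has an eigenvalue within $\delta$ of $\mathcal M$. By (\ref{tight}) all but $o(V)$ sites are of one of these types.

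For an ordered site $x$, let $e$ be a corresponding unit eigenvector and let $s_*$ be a nearby point of $\mathcal M$. Put $s_{xy}=\|M_{xy}^\dagger e\|^2$. The average of $s_{xy}$ over $y$ is the eigenvalue. The tangent line $l_x$ to $r\psi$ at $s_*$ is a supporting line of $\hat\Gamma$, because $\hat\Gamma$ is convex and touches $r\psi$ there from above.

The trace of a convex function of a matrix is at least the sum of its values on the diagonal entries. We use this in the eigenbasis of $S_x$. Tightness of the last step in (\ref{entropy}) then gives
\[
\E_\nu\sum_{x\ \rm ordered}\ \sum_{y\sim x}(\hat\Gamma-l_x)(s_{xy})=o(dV).
\]
Every term is nonnegative. By (\ref{star}), every term is also at least $b-Cs_{xy}$ for some fixed $b,C>0$. The sum of $s_{xy}$ over links with $y$ disordered is at most $2dNV\delta$. So only $o(dV)$ links join sites of different type.

For all but $o(V)$ sites, the neighbor average of $\tr g(S_y)/N$ is therefore either $g(0)+o(1)$ or at most $g(0)-4\Delta+o(1)$. In both cases its distance from $\mathcal I$ is at least $\Delta-o(1)$. This contradicts the second step and proves (b).

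\section{Discussion}

The Landau description proposed in \cite{Jora} can be made exact at strong coupling and large $d$. The order parameter is the squared mean link $s$. The determinant favors order, with a gain per site proportional to $NN_f$. The Haar measure opposes it, with a cost proportional to $dN^2$. Spin enters through the staggered phases, which move almost all the spectrum of $\bar D$ to $\pm i\sqrt s$. The condensate vanishes for $s>1/2$, and the jump at $N_f=r_cNd$ passes this threshold for every $N$.

The disordered state $s=0$ is a local minimum of the potential for all $r$. Hence the transition cannot be found from the sign of the lowest coefficient, as in \cite{Jora}, or from the disappearance of a solution, as in (\ref{tomb}). The latter criterion overestimates the critical number by a factor of order $d$. Our two bounds also apply to $N_f=o(d)$ and give $s=0$. This explains why the expansion of \cite{KMP} sees no flavor dependence. It also shows that in this regime the leading free energy has no singularity at $N_f=N$ or $N_f=4N$.

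The solution has the qualitative features reported in \cite{FKU}. The condensate is constant in the broken phase and of order $m$ in the restored phase. The transition is of first order, and the critical number increases with the mass. The leading term is not accurate at $d=4$: for three colors the large $N$ coefficient gives about $30$ staggered fields, against the measured $13(1)$.

Three limitations remain. We have no useful estimate of the smallest $d$ in Theorem 3. In the broken phase we take $d\to\infty$ before $m\to0$. In the restored phase we show that the massless condensate tends to zero as $d$ grows, but not that it is exactly zero at finite $d$.

\appendix
\section{The one link integral}

Let $\mathcal Z(J)=\int_{SU(N)}dU\,e^{\Rea\tr J^\dagger U}$, where the complex matrix $J$ has singular values $h_i$. We first show that
\begin{equation}
\mathcal Z(J)\le\prod_iz(h_i)^{1/N},\qquad \mathcal Z(J)\le z(\bar h),\qquad\hbox{where }\ \bar h^2=\frac1N\sum_ih_i^2 .
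\label{holder}
\end{equation}
Fourier expansion in the phase of the determinant gives $\mathcal Z=\sum_{k\in\mathbb Z}\mathcal Z_k$, where $\mathcal Z_k$ is the $U(N)$ integral with the extra factor $(\det U)^k$. Up to a phase, $\mathcal Z_k(J)$ equals $\mathcal Z_{|k|}(\mathrm{diag}\,h)$.

This is the finite volume chiral partition function at topological charge $|k|$. Its random matrix representation \cite{SV} states that, for $k\ge0$,
\[
\mathcal Z_k(\mathrm{diag}\,h)=\lim_{n\to\infty}C_{n,k}\,\E\prod_{i=1}^Nf(h_i),\qquad
f(h)=h^k\det\Big(\frac{h^2}{4n}+\Omega^\dagger\Omega\Big).
\]
Here $\Omega$ is an $(n+k)\times n$ standard complex Gaussian matrix, and $C_{n,k}>0$ does not depend on the $h_i$.

Since $f\ge0$, H\"older's inequality applied to the expectation, and then to the sum over $k$, gives the first bound in (\ref{holder}). The second holds because $\log f$ is concave in $h^2$.

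For Lemma 1(a), start from $\mathcal H(\pi)\ge\Rea\tr J^\dagger M-\log\mathcal Z(J)$. Give $J$ the singular vectors of $M$ and singular values $Nj_i$. If $v_i$ are the singular values of $M$, then (\ref{holder}) gives $\mathcal H(\pi)\ge N\sum_i[j_iv_i-w(j_i)]$, and we optimize each $j_i$. The law proportional to $e^{Nj\Rea\tr U}$ has mean $v\mathbf 1$ and relative entropy $N^2(jv-w)$, so it gives equality.

For Lemma 1(b), let $X=\Rea\tr U$ and take averages in this law. Then $\langle X\rangle=Nv$, $\mathrm{Var}\,X=w''$ and $\gamma=v/(jw'')$. Normalize the generators by $\tr T^aT^b=\delta^{ab}$. On the group,
\[
\nabla^2X=-N\kappa X,\qquad |\nabla X|^2\le N-X^2/N,\qquad \|\mathrm{Hess}\,X\|\le1 .
\]
The operator $\mathcal L=\nabla^2+Nj\nabla X\cdot\nabla$ is symmetric in this law. From $\langle\mathcal LX\rangle=0$ we get $\mathcal E\equiv\langle|\nabla X|^2\rangle=N\kappa v/j$. The gradient bound then gives $q\ge\kappa$. For $N=2$ the gradient bound is an identity, and it gives $q=3/4+1/(4\gamma)$.

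Integration by parts and the Schwarz inequality give
\[
\mathcal E^2\le w''\langle(\mathcal LX)^2\rangle
=-w''\langle\nabla X\cdot\nabla\mathcal LX\rangle\le w''N(\kappa+2j)\,\mathcal E .
\]
This is the bound $\gamma\le1+2j/\kappa$.

By (\ref{holder}), the function $z(\bar h)-\mathcal Z(J)$ on $\mathbb R^{2N^2}$ has a minimum at $J=h\mathbf 1$, so its Laplacian there is nonnegative. The Laplacian of $\mathcal Z$ is $N\mathcal Z$. Hence $N^2z\le z''+(2N^2-1)z'/h$, which at $h=Nj$ is the last bound in (\ref{onelink}).

Finally, wherever $q>2$ this bound forces $\gamma<1$, so that $j/v$ and $q$ are decreasing there. Since $q(0^+)=1/w''(0)\le2$, we have $q\le2$ everywhere.

\section{Reflection positivity}

We use the link reflections of \cite{OS,SS} and the standard estimates of \cite{FILS}. The idea of extracting a quadratic term from the link weight comes from \cite{SS}. Write the determinant as a Grassmann integral with $n=NN_f$ pairs $\chi,\bar\chi$ per site, and let $\rho_x=\bar\chi_x\chi_x$.

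Consider the reflection $x\mapsto\bar x$ given by $x_1\mapsto1-x_1$. All other link reflections reduce to this one after site dependent sign changes. Let $\Theta$ be antilinear and order reversing, with $\Theta\chi_x=\bar\chi_{\bar x}$ and $\Theta\bar\chi_x=\chi_{\bar x}$. For $a,b$ supported in one half of the torus, $\int a\,\Theta b=(\int a)\overline{(\int b)}$.

Within a half we have $\eta_{\bar x\bar y}=-\eta_{xy}$. So $\Theta$ exchanges the link integrated weights of the two halves. Gauge the crossing links to $\mathbf 1$, and place the antiperiodic sign on the crossing plane between $x_1=0$ and $x_1=1$. Each crossing link then has weight
\[
F_x=\exp\tau(\bar\chi_x\Theta\bar\chi_x+\chi_x\Theta\chi_x)=\sum_Be_B\,\Theta e_B .
\]
Here $e_B$ runs over the Grassmann monomials at $x$, multiplied by $\tau^{\deg/2}$. Products of such sums have the same form. Thus the partition function is a scalar product of the two halves, and the Schwarz inequality applies.

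The chessboard estimate \cite{FILS} now gives $Z(\{m_x\})\le\prod_xZ(m_x)^{1/V}$. Raise the mass at one site by $\epsilon$. Since $G_{xx}$ is positive,
\[
(1+\epsilon N\,\E_\nu c_x)^{N_f}\le\E_\nu\det(1+\epsilon G_{xx})^{N_f}\le\big[Z(m+\epsilon)/Z(m)\big]^{1/V}.
\]
As $L\to\infty$ this gives (\ref{chess}) wherever $p_d$ is differentiable. One sided limits give it everywhere.

For (\ref{IR}), note that in the basis $e_B$ multiplication by $\rho_x$ is a matrix $\tau^{-1}\Lambda$ with $\|\Lambda\|\le n$. Put $\alpha=\tau^2/(2n^2)$. The coefficient matrix of $e^{-\alpha\rho_x\rho_{\bar x}}F_x$ is
\[
\sum_{k\ge0}\frac{(-1/2n^2)^k}{k!}\,\Lambda^k\Lambda^{\dagger k}\ge2-e^{1/2}>0 .
\]
It preserves Grassmann parity, so this modified weight is still a sum of terms $a\,\Theta a$.

For a real function $h$ on the sites, let $Z[h]$ be the partition function with the extra factor
\[
\exp\Big(-\frac\alpha2\sum_{\langle xy\rangle}\big[(\rho_x-\rho_y+h_x-h_y)^2-(\rho_x-\rho_y)^2\big]\Big).
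\]
Up to factors that belong to a single half, a crossing link now has weight
\[
e^{-\alpha\rho_x\rho_{\bar x}}F_x\cdot e^{\alpha(\rho_x+h_x)(\rho_{\bar x}+h_{\bar x})}.
\]
Expanding the last exponential and applying the Schwarz inequality gives $|Z[h]|^2\le Z[h^+]Z[h^-]$, where $h^\pm$ are the two reflection symmetric extensions of $h$.

The function $|Z[h]|$ attains its maximum, since $Z[h]$ is a polynomial times a Gaussian in the differences of $h$. Choose a maximizer with the fewest nonzero differences. If there were any, reflecting across one would produce a maximizer with fewer. Hence $Z[h]\le Z[0]$.

At second order in $h$ this says that $\langle(u,\rho)^2\rangle\le2n^2(u,(1-A)^{-1}u)$ for real $u$ of mean zero. By Wick's theorem the left side equals $n^2\E_\nu(u,c)^2-N_f\E_\nu\Tr(uG)^2$. Therefore
\[
\E_\nu(u,c)^2\le2\,(u,(1-A)^{-1}u)+\frac{\|u\|^2}{nm^2}.
\]
Take $u=A\delta_x-1/V$, so that $(u,c)=(Ac)_x-\bar c$ and $\|u\|^2\le1/(2d)$. As $L\to\infty$, the quantity $(u,(1-A)^{-1}u)$ tends to the expected number of returns of the simple random walk on $\mathbb Z^d$, which is $O(1/d)$. This proves (\ref{IR}).

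\begin{thebibliography}{99}
\bibitem{Jora} R. Jora, ``About flavor, spin and color'', arXiv:1004.3660.
\bibitem{ATW} T. Appelquist, J. Terning and L. C. R. Wijewardhana, Phys. Rev. Lett. \textbf{77}, 1214 (1996).
\bibitem{recent} Y.-h. Chen, Y. Lu, Z.-w. Wang, Y.-x. Liu and F. Gao, arXiv:2602.14489; \'A. Pastor-Guti\'errez, arXiv:2608.23674; J. Rong, E. Stamou and T. Steudtner, arXiv:2611.18828.
\bibitem{KMP} H. Kluberg-Stern, A. Morel and B. Petersson, Nucl. Phys. B \textbf{215}, 527 (1983).
\bibitem{Tomboulis} E. T. Tomboulis, Phys. Rev. D \textbf{87}, 034513 (2013), arXiv:1211.4842.
\bibitem{CMPR} A. S. Christensen, J. C. Myers, P. D. Pedersen and J. Rosseel, arXiv:1410.0541.
\bibitem{FKU} Ph. de Forcrand, S. Kim and W. Unger, JHEP \textbf{02}, 051 (2013), arXiv:1208.2148.
\bibitem{SS} M. Salmhofer and E. Seiler, Commun. Math. Phys. \textbf{139}, 395 (1991); erratum \textbf{146}, 637 (1992).
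\bibitem{DZ} J.-M. Drouffe and J.-B. Zuber, Phys. Rep. \textbf{102}, 1 (1983).
\bibitem{JV} A. D. Jackson and J. J. M. Verbaarschot, Phys. Rev. D \textbf{53}, 7223 (1996).
\bibitem{Pastur} L. A. Pastur, Theor. Math. Phys. \textbf{10}, 67 (1972).
\bibitem{pinning} A. Montanari, Eur. Trans. Telecommun. \textbf{19}, 385 (2008); P. Raghavendra and N. Tan, Proc. SODA 2012, p. 373.
\bibitem{GW} D. J. Gross and E. Witten, Phys. Rev. D \textbf{21}, 446 (1980).
\bibitem{vdW} G. P. Egorychev, Adv. Math. \textbf{42}, 299 (1981); D. I. Falikman, Math. Notes \textbf{29}, 475 (1981).
\bibitem{BC} M. Biskup and L. Chayes, Commun. Math. Phys. \textbf{238}, 53 (2003).
\bibitem{SV} E. V. Shuryak and J. J. M. Verbaarschot, Nucl. Phys. A \textbf{560}, 306 (1993); J. J. M. Verbaarschot and T. Wettig, Annu. Rev. Nucl. Part. Sci. \textbf{50}, 343 (2000).
\bibitem{OS} K. Osterwalder and E. Seiler, Ann. Phys. \textbf{110}, 440 (1978).
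\bibitem{FILS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976); J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\end{thebibliography}
\end{document}
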